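\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\GG}{\mathbf{G}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Centralizers of commutators and nilpotency class]{Centralizers of commutators and the class of nilpotent subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $[x_1,\dots,x_k]$ of a profinite group $G$ is a uniform commutator if the orders of $x_1,\dots,x_k$ have the same prime divisors. Detomi, Morigi and Shumyatsky proved that $G$ is virtually nilpotent when the centralizer of each such element is finite or open, and asked whether the class can be bounded in terms of $k$. We show that either $G$ is virtually abelian or $C_G(\gamma_k(G))$ is open, so that the best bound is $k$. If each of these centralizers has order or index at most $m$, then $G$ has a subgroup of $(k,m)$-bounded index and class at most $k+2\sqrt k$, and the term $2\sqrt k$ has the right order of magnitude. The same method shows that a finite group in which $[x_1,\dots,x_{k+1}]=1$ with probability at least $\epsilon$ has a subgroup of $(k,\epsilon)$-bounded index and class at most $2k$. This last bound is sharp for every $k$.
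\end{abstract}
\maketitle

\section{Introduction}

A subset $X$ of a profinite group $G$ has restricted centralizers if $C_G(x)$ is finite or open for each $x\in X$. Shalev \cite{shalev} proved that $G$ is virtually abelian when this holds for $X=G$. The condition has since been studied for values of multilinear commutator words \cite{DMSrestricted}, for $\pi$-elements \cite{as}, and for powers \cite{as2}.

Let $\pi(x)$ be the set of primes dividing the order of $x\in G$. Detomi, Morigi and Shumyatsky \cite{DMS} call $[x_1,\dots,x_k]$ a \emph{uniform $k$-step commutator}, or u$_k$-commutator, if $\pi(x_1)=\dots=\pi(x_k)$. Their main theorem states that if the u$_k$-commutators have restricted centralizers, then $G$ is virtually nilpotent and $\gamma_k(G)$ is virtually abelian. They ask whether there is always an open nilpotent subgroup of class bounded in terms of $k$, and they obtain class $3$ for $k=2$. Our first result strengthens both conclusions and turns their theorem into a characterization.

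\begin{theorem}\label{main}
Let $G$ be a profinite group that is not virtually abelian. The {\rm u}$_k$-commutators of $G$ have restricted centralizers if and only if $C_G(\gamma_k(G))$ is open. Consequently, every profinite group whose {\rm u}$_k$-commutators have restricted centralizers has an open nilpotent subgroup of class at most $k$.
\end{theorem}

An infinite Cartesian power of a finite $p$-group of class $k$ shows that the bound $k$ is sharp. The bound on the class, without the characterization, can also be obtained by combining \cite{DMS} with a theorem of Martino, Tointon, Valiunas and Ventura \cite[Theorem 1.19]{MTVV}: a profinite group in which $[x_1,\dots,x_{k+1}]=1$ with positive probability has an open subgroup of class at most $k$.

Neither argument controls the index. Most of this paper concerns the quantitative problem, which has a different answer. We write ``$(a,b,\dots)$-bounded'' for ``finite and bounded by a function of $a,b,\dots$ only''.

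\begin{theorem}\label{main2}
Let $n=k+\lfloor 2\sqrt k\rfloor$. Suppose that either
\begin{itemize}
\item[(a)] $G$ is a group in which every $\gamma_k$-value has at most $m$ conjugates, or
\item[(b)] $G$ is a profinite group in which the centralizer of every {\rm u}$_k$-commutator has order at most $m$ or index at most $m$.
\end{itemize}
Then $G$ has a normal subgroup $H$ of class at most $n$, open in case {\rm (b)}, such that $[G:H]$ and $|\gamma_n(H)|$ are $(k,m)$-bounded.
\end{theorem}

For $k=2$, part (a) is due to Eberhard and Shumyatsky \cite{ES}; uniform commutators in finite groups are treated for $k=2$ in \cite{dms2}. For general $k$, Shumyatsky \cite{S-BFC} obtained under hypothesis (a) a subgroup of $(k,m)$-bounded index and $(k,m)$-bounded class. He left open whether the class can be made independent of $m$. Theorem \ref{main2} shows that it can.

The method also works when the commutators are constrained only with positive probability. For a finite group $G$, let $d_k(G)$ be the proportion of tuples in $G^{k+1}$ with $[x_1,\dots,x_{k+1}]=1$.

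\begin{theorem}\label{prob}
If $G$ is a finite group with $d_k(G)\ge\epsilon>0$, then $G$ has a normal subgroup $H$ of class at most $2k$ such that $[G:H]$ and $|\gamma_{2k}(H)|$ are $(k,\epsilon)$-bounded.
\end{theorem}

The case $k=1$ is a theorem of P.~M.~Neumann \cite{pn}, and the case $k=2$ is the main theorem of \cite{ES}. Shalev \cite{shalev2} treated groups with boundedly many generators. The structure of these groups without that restriction is asked for in \cite[Question 1.10]{MTVV}, and the case $k\ge3$ is left open in \cite{ES}.

\begin{theorem}\label{sharp}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] For every $k\ge1$ there are $\epsilon>0$ and finite $p$-groups $G_1,G_2,\dots$ with $d_k(G_i)\ge\epsilon$ such that all subgroups of index at most $i$ in $G_i$ have class $2k$.
\item[(b)] For every $k\ge9$ there are an integer $m$ and finite $p$-groups $G_1,G_2,\dots$, whose $\gamma_k$-values have at most $m$ conjugates, such that all subgroups of index at most $i$ in $G_i$ have class at least $k+\lfloor\sqrt k\rfloor-2$.
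\end{itemize}
\end{theorem}

Thus the bounds in Theorems \ref{main} and \ref{prob} are exact, and the least $n$ for which Theorem \ref{main2} holds is $k+\Theta(\sqrt k)$. We have not determined the coefficient of $\sqrt k$ beyond placing it between $1$ and $2$.

The idea of lowering the class by studying the commutator of top weight as a multilinear map comes from \cite{ES}, where the structure theory of biased multilinear maps \cite{E} is used. We replace that theory by a Ramsey argument. Our examples were suggested by the algebra group in \cite[Section 2]{ES}. The use of the $FC$-central series in Section \ref{sec:prob} is related to the work of Hempel and Palac\'in \cite{HP} on bounded $FC$-nilpotent groups.

\section{Preliminaries}

Subgroups of profinite groups are closed unless we say otherwise. We write $\Delta(G)$ for the subgroup, possibly not closed, of elements with finitely many conjugates. The Fitting subgroup is $F(G)$, and $F_2(G)/F(G)=F(G/F(G))$. Commutators are left-normed, and $[x,{}_ky]$ stands for $[x,y,\dots,y]$ with $k$ copies of $y$. The notation $[N,{}_kG]$ for subgroups is analogous.

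Let $\U_k(G)$ be the set of u$_k$-commutators of a profinite group $G$. We use the following facts from \cite[Section 2]{DMS} without further reference.
\begin{itemize}
\item The set $\U_k(G)$ generates $\gamma_k(G)$, contains every $[x,{}_ky]$, and maps onto $\U_k(G/N)$ for every normal subgroup $N$.
\item In a pronilpotent group all $\gamma_k$-values are u$_k$-commutators.
\item An infinite nilpotent profinite group has infinite centre.
\end{itemize}
We also need three deeper results.

\begin{theorem}[{\cite[Theorem 1.1, Lemmas 5.3 and 5.4]{DMS}}]\label{dms}
Let $G$ be a profinite group.
\begin{itemize}
\item[(i)] If $\U_k(G)$ has restricted centralizers, then $G$ is virtually nilpotent.
\item[(ii)] A $\gamma_k$-value with an entry in a pronilpotent normal subgroup $N$ is a product of finitely many elements of $\U_k(G)\cap N$.
\item[(iii)] If $G=F_2(G)$, each $\gamma_k$-value is a product of $k$-boundedly many elements of $\U_k(G)$.
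\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{S-BFC}}]\label{shu}
A group whose $\gamma_k$-values have at most $m$ conjugates contains a nilpotent subgroup whose index and class are $(k,m)$-bounded.
\end{theorem}

\begin{theorem}[\cite{hartley}]\label{hartley}
If a finite group has an element with centralizer of order at most $m$, then its soluble radical has $m$-bounded index.
\end{theorem}

The next observation produces the normal subgroups in our statements.

\begin{lemma}\label{core}
Suppose that $G$ has an abstract subgroup $K$ with $[G:K]\le a$ and $|\gamma_n(K)|\le a$. Then $G$ has a normal subgroup $H$ of $a$-bounded index and class at most $n$ with $|\gamma_n(H)|\le a$. If $G$ is profinite, $H$ can be chosen open.
\end{lemma}
\begin{proof}
In the profinite case first replace $K$ by its closure, which does not change the finite group $\gamma_n(K)$. Then replace $K$ by its normal core and take $H=C_K(\gamma_n(K))$.
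\end{proof}

\section{On groups in which uniform commutators have restricted centralizers}

In this section we prove Theorem \ref{main}. The induction in the following lemma is modelled on the one in \cite{shalev2,MTVV}.

\begin{lemma}\label{baire}
Let $N$ be a normal subgroup of a profinite group $G$ such that $[x,g_2,\dots,g_k]\in\Delta(G)$ for all $x\in N$ and $g_i\in G$. Then $R=[N,{}_{k-1}G]$ has open centralizer.
\end{lemma}
\begin{proof}
We first claim that if $K_1\le K_2\le\cdots$ are closed normal subgroups whose union contains all the elements $[x,g_2,\dots,g_k]$, then some $K_j$ contains $R$. By Baire's theorem, a profinite group that is the union of an ascending sequence of closed subgroups equals one of them. This settles the case $k=1$. For $k\ge2$ put $K_j^*/K_j=Z(G/K_j)$, and let $y=[x,g_2,\dots,g_{k-1}]$ with $x\in N$. The closed subgroups $\{g\mid [y,g]\in K_j\}$ ascend and cover $G$, so $y$ lies in some $K_j^*$. By induction, some $K_j^*$ contains $[N,{}_{k-2}G]$, and the claim follows.

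Suppose that $C_G(R)$ is not open. It is the intersection of the subgroups $C_G(RT/T)$ with $T$ open and normal. Hence there are open normal subgroups $T_1\ge T_2\ge\cdots$ for which the indices of $C_G(RT_j/T_j)$ are unbounded. Factoring out $\bigcap T_j$, we still have a counterexample, and now each open subgroup contains some $T_j$. Therefore $\Delta(G)=\bigcup_j C_G(T_j)$. By the claim, some $T_j$ centralizes $R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $C_G(\gamma_k(G))$ is open, then so is the centralizer of every u$_k$-commutator. Moreover, $C_G(\gamma_k(G))$ always has class at most $k$. It remains to show that if $G$ is infinite and $\U_k(G)$ has restricted centralizers, then $G$ is virtually abelian or $C_G(\gamma_k(G))$ is open.

By Theorem \ref{dms}(i), $G$ has an open nilpotent normal subgroup $N$. Since $Z(N)$ is infinite, $\U_k(G)\cap N\subseteq\Delta(G)$. By Theorem \ref{dms}(ii) and Lemma \ref{baire}, $R=[N,{}_{k-1}G]$ has open centralizer. The image of $N$ lies in $Z_{k-1}(G/R)$, so $\gamma_k(G)/R$ is finite by Baer's theorem \cite[14.5.1]{rob}.

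If $\U_k(G)\subseteq\Delta(G)$, then $\gamma_k(G)$ is generated by $R$ and finitely many elements of $\Delta(G)$, so its centralizer is open. Otherwise some $a\in\U_k(G)$ has finite centralizer. Choose an open normal subgroup $T\le C_G(R)$ with $T\cap\gamma_k(G)\le R$. Then $[T,a]\le T\cap R\le Z(T)$, so $a$ commutes with every commutator of elements of $T$. Hence $T'$ is finite and $G$ is virtually abelian.
\end{proof}

\section{On the last term of the lower central series}

We now develop the tool common to Theorems \ref{main2} and \ref{prob}.

\begin{lemma}\label{ramsey}
Given positive integers $n,M$ and a finite abelian group $V$, there is an integer $D$ with the following property. For any abelian groups $A_i$ and any multi-additive map $\Phi:A_0\times\dots\times A_n\to V$, one of the following holds.
\begin{itemize}
\item[(i)] $\Phi$ vanishes on $A_0'\times\dots\times A_n'$ for some subgroups $A_i'\le A_i$ of index at most $D$.
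\item[(ii)] There are a partition of $\{0,\dots,n\}$ into blocks of size at least $2$, a nonzero $c\in V$, and elements $a_i(\alpha)\in A_i$ for $1\le\alpha\le M$, such that $\Phi(a_0(\alpha_0),\dots,a_n(\alpha_n))$ equals $c$ if $i\mapsto\alpha_i$ is constant on each block, and equals $0$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be large in terms of $n,M,|V|$, put $D=|V|^{R^n}$, and suppose that (i) fails. We choose tuples $(b_0(\beta),\dots,b_n(\beta))$, for $\beta=1,\dots,R$ in turn, on which $\Phi$ is nonzero. We require $b_i(\beta)$ to lie in the kernel of every homomorphism $A_i\to V$ obtained by fixing the other arguments of $\Phi$ among the elements chosen at earlier steps. This is possible because these kernels intersect in a subgroup of index at most $D$.

By Ramsey's theorem there is a set $\Omega\subseteq\{1,\dots,R\}$ of size $2(n+1)M$ such that, for $\beta_i\in\Omega$, the value $\Phi(b_0(\beta_0),\dots,b_n(\beta_n))$ depends only on the order type of $(\beta_0,\dots,\beta_n)$. These values define a function $\varphi:\Z^{n+1}\to V$ that depends only on the order type. It is nonzero on constant tuples, and it vanishes on tuples whose maximum is attained only once. Put
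\[
\psi(\beta)=\sum_{\omega\in\{0,1\}^{n+1}}(-1)^{\omega_0+\dots+\omega_n}\varphi(\beta+\omega).
\]
The sum of $\psi$ over the box $0\le\beta_i\le i$ telescopes to the alternating sum of $\varphi$ over the tuples with $\beta_i\in\{0,i+1\}$. This equals $\varphi(0,\dots,0)$, so $\psi$ is not identically zero.

The \emph{clusters} of $\beta\in\Z^{n+1}$ are the classes of the equivalence relation on $\{0,\dots,n\}$ generated by the condition $|\beta_i-\beta_j|\le1$. Choose $\beta$ with $c=\psi(\beta)\ne0$ and with as many clusters as possible. These clusters will be the blocks. None of them is a singleton $\{i\}$, since otherwise changing $\omega_i$ would never change the order type of $\beta+\omega$, and $\psi(\beta)$ would vanish.

Number the clusters in increasing order of the values $\beta_i$, and let $\nu(i)$ be the number of the cluster containing $i$. Put $S=2+\max|\beta_i-\beta_j|$ and
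\[
\tau_i(\alpha)=\beta_i+S\bigl(M\nu(i)+\alpha\bigr)\qquad(1\le\alpha\le M).
\]
Consider $\tau=(\tau_0(\alpha_0),\dots,\tau_n(\alpha_n))$. If $i\mapsto\alpha_i$ is constant on each block, then $\tau+\omega$ and $\beta+\omega$ have the same order type for all $\omega$, so $\psi(\tau)=c$. Otherwise $\tau$ has more clusters than $\beta$, so $\psi(\tau)=0$. Finally, let $\iota$ be an increasing injection into $\Omega$ of the set of all integers $\tau_i(\alpha)$ and $\tau_i(\alpha)+1$. The elements
\[
a_i(\alpha)=b_i\bigl(\iota(\tau_i(\alpha))\bigr)-b_i\bigl(\iota(\tau_i(\alpha)+1)\bigr)
\]
satisfy (ii).
\end{proof}

Let $n\ge2$, and let $H$ be a nilpotent group of class at most $n$ in which $\gamma_n(H)$ has exponent dividing $e$. A \emph{monomial} is a Lie monomial in distinct variables taken from $\xi_1,\dots,\xi_n$. Its \emph{support} is the set of indices of these variables. Let $\mathcal L$ be the additive subgroup of the free Lie ring spanned by the monomials with support $\{1,\dots,n\}$. It is spanned by the left-normed ones.

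We evaluate monomials in $H$ by reading brackets as group commutators. Two standard facts follow from the Lie ring associated with the lower central series. First, evaluation at $x_1,\dots,x_n\in H$ extends to a homomorphism $\mathcal L\to\gamma_n(H)$. Second, if $w_1+\dots+w_s=n$, then the commutator map $\gamma_{w_1}(H)\times\dots\times\gamma_{w_s}(H)\to\gamma_n(H)$ is a homomorphism in each argument.

A \emph{system of size $M$} in $H$ consists of a partition of $\{0,\dots,n\}$ into blocks of size at least $2$, a nonzero homomorphism $c:\mathcal L\to\Z/e\Z$, homomorphisms $\lambda_\alpha:\gamma_n(H)\to\Z/e\Z$ and elements $x_i(\alpha)\in H$, for $1\le\alpha\le M$, such that for all $E\in\mathcal L$
\[
\lambda_{\alpha_0}\bigl(E(x_1(\alpha_1),\dots,x_n(\alpha_n))\bigr)=
\begin{cases}
c(E)&\text{if $i\mapsto\alpha_i$ is constant on each block,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{descent}
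Let $n_0\ge2$, and let $\mathcal X$ be a class of groups closed under subgroups and quotients. Suppose that whenever $n\ge n_0$ and $H\in\mathcal X$ has class at most $n$, the exponent of $\gamma_n(H)$ divides $e$ and $H$ has no system of size $M$. If $G\in\mathcal X$ has a nilpotent subgroup whose index and class are at most $s$, then $G$ has a subgroup $K$ such that $[G:K]$ and $|\gamma_{n_0}(K)|$ are $(s,e,M)$-bounded.
\end{proposition}
\begin{proof}
Let $H\in\mathcal X$ have class at most $n$, where $n_0\le n\le s$. Apply Lemma \ref{ramsey} with
\[
A_0=\Hom(\gamma_n(H),\Z/e\Z),\qquad A_1=\dots=A_n=H/H',\qquad V=\Hom(\mathcal L,\Z/e\Z),
\]
where $\Phi(\lambda,x_1H',\dots,x_nH')$ is the map $E\mapsto\lambda(E(x_1,\dots,x_n))$. Alternative (ii) would be a system, so (i) holds. Let $K/H'=A_1'\cap\dots\cap A_n'$. Then $[H:K]\le D^n$, and all elements of $A_0'$ vanish on $\gamma_n(K)$. Every homomorphism $\gamma_n(K)\to\Z/e\Z$ extends to $\gamma_n(H)$, so there are at most $D$ of them. They separate points, whence $|\gamma_n(K)|\le D$.

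Now suppose that $K_1\le G$ has bounded index and that $\gamma_{n+1}(K_1)$ has bounded order. The previous paragraph, applied to $K_1/\gamma_{n+1}(K_1)$, gives a subgroup $K_2$ of bounded index with $\gamma_n(K_2)$ of bounded order. The result follows by descending induction from $n=s$.
\end{proof}

To show that systems do not exist, we use the following language. Fix a system. A \emph{row} is a sequence $(E_1,\dots,E_s)$ of monomials, called its \emph{entries}, whose supports partition $\{1,\dots,n\}$ and for which $c([E_1,\dots,E_s])\ne0$. Since $c\neq0$, there is a row consisting of single variables. The identity
\[
[X,E,E']=[X,E',E]+[X,[E,E']]
\]
gives two rules.
\begin{itemize}
\item[(A)] If $E,E'$ are adjacent entries of a row, then replacing them by the single entry $[E,E']$ gives a row, or interchanging them does. For the first two entries, bracketing always gives a row.
\item[(B)] Any entry of a row can be replaced by its variables, listed in a suitable order, so that the result is a row.
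\end{itemize}

The \emph{components} of a row are the classes of the finest partition of $\{0,\dots,n\}$ in which every block, and the support of every entry, lies within one class. We say that an entry lies in the component containing its support. Let $E_i(\alpha)\in H$ be the value of $E_i$ under the substitution $\xi_j\mapsto x_j(\alpha)$. By the definition of a system,
\begin{equation}\label{value}
\lambda_{\alpha_0}\bigl([E_1(\alpha_1),\dots,E_s(\alpha_s)]\bigr)\ne0
\end{equation}
if and only if the function equal to $\alpha_0$ at $0$ and to $\alpha_i$ on the support of $E_i$ is constant on each component.

\section{On groups in which commutators have boundedly many conjugates}

In this section we prove Theorem \ref{main2}. In the next two statements $H$ is a group of class at most $n$, where $n>k$, whose $\gamma_k$-values have at most $m$ conjugates. We have
\[
[x_1,\dots,x_n]^{m!}=[x_1,\dots,x_k,x_{k+1}^{m!},\dots,x_n]=1,
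\]
so we may take $e=m!$. We assume that $H$ has a system of size $m+1$.

\begin{lemma}\label{forbidden}
If $(E_1,\dots,E_s)$ is a row and $k<l\le s$, then the component of $E_l$ contains neither $0$ nor an entry $E_i$ with $i>l$.
\end{lemma}
\begin{proof}
Suppose otherwise. Bracketing the first $l-k$ entries can only merge components, so we may assume that $l=k+1$. Let $C$ be the component of $E_{k+1}$. For $i\le k$ put $y_i=E_i(1)E_i(2)\cdots E_i(m+1)$ if $E_i$ lies in $C$, and $y_i=E_i(1)$ otherwise. Let $y=[y_1,\dots,y_k]$.

Given $1\le\beta\le m+1$, put $\beta_i=\beta$ if $E_i$ lies in $C$ and $\beta_i=1$ otherwise. Likewise put $\beta_0=\beta$ if $0\in C$ and $\beta_0=1$ otherwise. Expand
\[
\lambda_{\beta_0}\bigl([y,E_{k+1}(\alpha),E_{k+2}(\beta_{k+2}),\dots,E_s(\beta_s)]\bigr)
\]
by multiplicativity in $y_1,\dots,y_k$. By \eqref{value}, all terms vanish if $\alpha\ne\beta$, and exactly one is nonzero if $\alpha=\beta$. Hence the $m+1$ elements $[y,E_{k+1}(\alpha)]$ are distinct. So the $\gamma_k$-value $y$ has more than $m$ conjugates, a contradiction.
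\end{proof}

\begin{proposition}\label{count}
If $j,r\ge0$ are integers with $j+2r\le n-k$, then
\[
n+1\ge2(j+1)(r+1).
\]
Consequently, $n<k+\lfloor2\sqrt k\rfloor$.
\end{proposition}
\begin{proof}
Take a row of single variables, and let $\xi_{z_j},\dots,\xi_{z_1}$ be its last $j$ entries, in this order. From now on we consider only rows ending with these $j$ entries. The remaining entries form the \emph{head}. Put $z_0=0$, and let $C_i$ be the component containing $z_i$, for $0\le i\le j$.

The \emph{cost} of an entry is the size of its support minus $1$. The cost of a component is the sum of the costs of its entries. If a component $C$ has cost $g$, then by (B) we can break all entries outside $C$ into variables. The resulting row has $n-g$ entries and still has $C$ as a component. This has two consequences.
\begin{itemize}
\item[(1)] \emph{If $C_h=C_i$ with $h<i$, then this component has cost greater than $2r$.} Otherwise, after breaking up, $\xi_{z_i}$ is in a position at least $n-2r-j+1>k$, contrary to Lemma \ref{forbidden}.
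\item[(2)] \emph{If the last entry of the head lies in $C_i$, then $C_i$ has cost at least $r$.} Otherwise, after breaking up, this entry is in a position at least $n-(r-1)-j>k$, again contrary to Lemma \ref{forbidden}.
\end{itemize}

Call a row \emph{good} if $C_0,\dots,C_j$ are distinct, each of them has cost at most $r$ and contains more blocks than its cost, and all entries outside them are single variables. By (1), the initial row is good. Choose a good row of largest total cost. We claim that every $C_i$ has cost $r$.

Suppose that $C_i$ has smaller cost. The block of $z_i$ has a second element, which is not any $z_h$, so $C_i$ contains an entry of the head. Let $E$ be the rightmost such entry. By (2), $E$ is followed in the head by an entry $E'$, which lies in a component $C'\ne C_i$. Assume that bracketing $E$ and $E'$ gives a row. If $C'$ is some $C_h$, the merged component has cost at most $(r-1)+r+1$, contrary to (1). If not, then $C'$ is a single block of cost $0$, and the new row is good and has larger total cost, which is also impossible. By (A), we can therefore interchange $E$ and $E'$. The new row is good and has the same components and costs. Repeating this moves $E$ to the end of the head, contrary to (2). The claim follows.

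Thus each of the $j+1$ components $C_i$ contains at least $r+1$ blocks, and so at least $2(r+1)$ elements. This proves the inequality.

Put $t=n-k\geq1$. Choose $r\ge0$ with $|2r+2-(t+3)/2|\le1$, and let $j=t-2r\ge0$. The numbers $j+1$ and $2r+2$ have sum $t+3$, so $k+t+1\ge(t+3)^2/4-1$. This is equivalent to $(t+1)^2\le4k$, whence $t<\lfloor2\sqrt k\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}{\rm(a)}]
Let $\mathcal X$ be the class of groups whose $\gamma_k$-values have at most $m$ conjugates. By Proposition \ref{count} and Theorem \ref{shu}, we can apply Proposition \ref{descent} with $n_0=k+\lfloor2\sqrt k\rfloor$, $e=m!$, $M=m+1$ and a $(k,m)$-bounded $s$. Lemma \ref{core} completes the proof.
\end{proof}

Two further lemmas reduce part (b) to part (a).

\begin{lemma}\label{reduce}
Under hypothesis {\rm(b)}, $G$ has an open subgroup $S$ of $m$-bounded index in which every {\rm u}$_k$-commutator has at most $m$ conjugates.
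\end{lemma}
\begin{proof}
We may assume that $|G|>m$ and that $|C_G(a)|\le m$ for some $a\in\U_k(G)$. It suffices to find $S$ containing no such element $a$.

Suppose that $G$ is finite. Choose $a$ so that its normal closure $K$ is minimal, and let $K/S$ be a chief factor of $G$. In each quotient of $G$, the image of $a$ has centralizer of order at most $m$. Hence $[G:K]\le m$, and $|K/S|\le m$ if $K/S$ is abelian. If $K/S$ is nonabelian, its order is $m$-bounded by Theorem \ref{hartley}. By the minimality of $K$, the subgroup $S$ is as required.

Suppose that $G$ is infinite. Then $C_G(\gamma_k(G))$ is not open, so by Theorem \ref{main} there is an open abelian normal subgroup $A$. Since $C_A(g)$ depends only on $gA$, the union $B$ of those subgroups $C_A(g)$ that are finite is a finite set. The endomorphism $x\mapsto[x,a]$ of $A$ has finite kernel, so some $b=[x,{}_ka]$ with $x\in A$ lies outside $B$. Now $b\in\U_k(G)$, and $S=C_G(b)$ contains $A$, so $[G:S]\le m$. For every $g\in S$ we have $b\in C_A(g)$, so $C_A(g)$ is infinite.
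\end{proof}

\begin{lemma}\label{fitting}
If all {\rm u}$_k$-commutators of a profinite group $G$ have at most $m$ conjugates, then $F(G)$ has $(k,m)$-bounded index.
\end{lemma}
\begin{proof}
The hypothesis passes to subgroups and quotients. Also, $F(G)$ is the intersection of the directed family of preimages of the Fitting subgroups of the finite quotients. So we may assume that $G$ is finite.

Let $R$ be the soluble radical. By Theorem \ref{dms}(iii), the $\gamma_k$-values of $F_2(R)$ have boundedly many conjugates. Hence $F_2(R)/F(R)$ has bounded order by Theorem \ref{shu}. This subgroup contains its centralizer in $R/F(R)$, so $R/F(R)$ has bounded order.

Write the socle of $G/R$ as a product $S_1\times\dots\times S_l$ of nonabelian simple groups, and choose $1\ne a_i\in\U_k(S_i)$. The product $a_1\cdots a_l$ is a u$_k$-commutator, so $\prod_i|a_i^{S_i}|\le m$. Since $S_i$ acts faithfully on $a_i^{S_i}$, the socle has order at most $m!$. Finally, $G/R$ embeds in the automorphism group of its socle.
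\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}{\rm(b)}]
Let $S$ be as in Lemma \ref{reduce}. By Lemma \ref{fitting}, $F(S)$ has $(k,m)$-bounded index in $G$. All its $\gamma_k$-values are u$_k$-commutators, so part (a) applies to $F(S)$. Now use Lemma \ref{core}.
\end{proof}

\section{On groups in which many commutators are trivial}\label{sec:prob}

To prove Theorem \ref{prob}, we first replace its hypothesis by one that is visibly inherited by subgroups and quotients. Let $\mathcal X(k,m)$ be the class of groups with the following property: for any elements $g_i(\sigma)$, where $1\le i\le k+1$ and $1\le\sigma\le m$, there are indices $\sigma_i\ne\tau_i$ such that
\begin{equation}\label{law}
\bigl[g_1(\sigma_1)g_1(\tau_1)^{-1},\dots,g_{k+1}(\sigma_{k+1})g_{k+1}(\tau_{k+1})^{-1}\bigr]=1.
\end{equation}

\begin{proposition}\label{ultra}
Given $k$ and $\epsilon>0$, there is an integer $m$ such that every finite group $G$ with $d_k(G)\ge\epsilon$ belongs to $\mathcal X(k,m)$ and has a nilpotent subgroup whose index and class are at most $m$.
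\end{proposition}
\begin{proof}
Suppose that for each $m$ there is a counterexample $G_m$. Let $\GG$ be the ultraproduct of the groups $G_m$ with respect to a nonprincipal ultrafilter. A subset of $\GG$ is \emph{internal} if it is an ultraproduct of subsets of the $G_m$. We use two standard facts \cite[Sections 4.1 and 6.1]{CK}. By \L o\'s's theorem, a set defined by a first-order formula from internal sets and elements of $\GG$ is internal. By countable saturation, an internal set covered by an ascending sequence of internal sets is contained in one of them.

One of the two conclusions fails for almost all $G_m$. We therefore reach a contradiction by proving the following.
\begin{itemize}
\item[(I)] For any elements $g_i(\sigma)\in\GG$, with $\sigma$ running over all positive integers, \eqref{law} holds for some $\sigma_i\ne\tau_i$.
\item[(II)] $\GG$ has an internal nilpotent subgroup of finite index.
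\end{itemize}
Define $\Delta_0=1$ and $\Delta_{j+1}/\Delta_j=\Delta(\GG/\Delta_j)$.

We first show that $\Delta_k$ has finite index. In $G_m$, let $Y_0=\{1\}$, and let $Y_{j+1}$ be the set of $x$ such that $[x,g]\in Y_j$ for at least $2^{-j-1}\epsilon|G_m|$ elements $g$. By induction on $j\le k$, averaging over the last variable, the probability that $[x_1,\dots,x_{k+1-j}]\in Y_j$ is at least $2^{-j}\epsilon$. In particular, $Y_k$ has density at least $2^{-k}\epsilon$.

Denote the corresponding internal subsets of $\GG$ also by $Y_j$. A subgroup of $\GG$ containing an ultraproduct of sets of density at least $\delta>0$ has index at most $1/\delta$, because translates of this set lying in different cosets are disjoint. Applying this to the subgroups $\{g\mid[x,g]\in\Delta_j\}$ with $x\in Y_{j+1}$, we obtain $Y_j\subseteq\Delta_j$ by induction. Applying it once more, we see that $\Delta_k$ has finite index.

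By the pigeonhole principle we can now choose $u_i=g_i(\sigma_i)g_i(\tau_i)^{-1}$, with $\sigma_i\ne\tau_i$, successively so that $[u_1,\dots,u_i]\in\Delta_{k+1-i}$. This proves (I).

For $r\geq1$ put $X_{0,r}=\{1\}$. Let $X_{j+1,r}$ be the set of $x\in\GG$ for which there are $g_1,\dots,g_r\in\GG$ with
\[
x^{\GG}\subseteq x^{g_1}X_{j,r}\cup\dots\cup x^{g_r}X_{j,r}.
\]
These sets are internal and increase with $r$. Since conjugacy classes are internal, saturation and induction on $j$ give $\Delta_j=\bigcup_rX_{j,r}$. The elements of $X_{j+1,r}$ have at most $r$ conjugates modulo $\Delta_j$.

Suppose that $\GG/\Delta_j$ is virtually nilpotent, as is the case for $j=k$. By Fitting's theorem it has a largest nilpotent normal subgroup $H/\Delta_j$, of finite index and of class at most $s$, say. We claim that $H$ is internal. An element $x$ lies in $H$ if and only if its normal closure has class at most $s$ modulo $\Delta_j$. This means that the internal set
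\[
W(x)=\{[x^{g_0},\dots,x^{g_s}]\mid g_0,\dots,g_s\in\GG\}
\]
is contained in $\Delta_j$. By saturation, $H$ is the ascending union of the internal sets $H_r=\{x\mid W(x)\subseteq X_{j,r}\}$. Let $T$ be a transversal of $H$ in $\GG$. By saturation again, $\GG=TH_r$ for some $r$. Hence $H=H_r$, as claimed.

If $j=0$, this proves (II). If $j>0$, the $\gamma_{s+1}$-values of $H$ form an internal subset of $\Delta_j$, so they all lie in a single set $X_{j,r}$. Theorem \ref{shu} therefore applies to $H/\Delta_{j-1}$ and shows that $\GG/\Delta_{j-1}$ is virtually nilpotent. Descending induction on $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{nosystem}
Let $n\ge2k$, and let $H\in\mathcal X(k,m)$ have class at most $n$. Then the exponent of $\gamma_n(H)$ divides $(m!)^{k+1}$, and $H$ has no system of size $m^{k+1}$.
\end{lemma}
\begin{proof}
Taking $g_i(\sigma)=x_i^\sigma$ in \eqref{law}, we get $[x_1,\dots,x_n]^{r_1\cdots r_{k+1}}=1$ with $0<|r_i|<m$. This gives the bound on the exponent.

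Suppose that a system of size $m^{k+1}$ exists. Every component of a row contains an entry, since $\{0\}$ is not a block. If a row has more than one component, let $E$ be the leftmost entry outside the component of the first entry. Use (A) to move $E$ to the left until it can be bracketed with its left neighbour. This happens at the latest when $E$ is in second position. The new row has one entry fewer and one component fewer.

A row of single variables has $n$ entries and at most $\lfloor(n+1)/2\rfloor$ components. Hence there is a row with one component and at least
\[
n+1-\lfloor(n+1)/2\rfloor\ge k+1
\]
entries. Bracketing initial entries, we get a row $(E_1,\dots,E_{k+1})$ with one component. For this row, \eqref{value} holds exactly when $\alpha_0=\dots=\alpha_{k+1}$.

Identify the index set of the system with $\{1,\dots,m\}^{k+1}$. Let $g_i(\sigma)$ be the product, in any order, of the elements $E_i(\alpha)$ for which the $i$th coordinate of $\alpha$ is $\sigma$. Given $\sigma_i\ne\tau_i$, put $\alpha=(\sigma_1,\dots,\sigma_{k+1})$ and apply $\lambda_\alpha$ to the left side of \eqref{law}. Exactly one term of the expansion is nonzero. So \eqref{law} never holds, a contradiction.
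\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
Take $m$ from Proposition \ref{ultra}. By Lemma \ref{nosystem}, Proposition \ref{descent} applies to $\mathcal X(k,m)$ with $n_0=2k$ and $s=m$. Lemma \ref{core} gives the required subgroup.
\end{proof}

\section{Examples}

Both parts of Theorem \ref{sharp} come from one construction. Let $n$ be even, and split $\{1,\dots,n\}$ into pairs $\{i,i^*\}$. Let $V_1,\dots,V_n$ be copies of $\mathbb F_p^{\,\delta}$ with its standard bilinear form. For $0\le a<b\le n$, let $\A_{ab}$ be the tensor product of the spaces $V_i$ with $i\in(a,b]$ and $i^*\notin(a,b]$. An empty tensor product is $\mathbb F_p$.

Define a product $\A_{ab}\times\A_{bc}\to\A_{ac}$ by taking the tensor product and contracting $V_i$ with $V_{i^*}$ whenever both occur. All other products are zero. This makes $\A=\bigoplus\A_{ab}$ an associative algebra with $\A^{n+1}=0$, so $G=1+\A$ is a finite $p$-group of class at most $n$. The element $[1+u_1,\dots,1+u_s]-1$ is a linear combination of products of at least $s$ factors taken from $u_1,\dots,u_s$.

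\begin{lemma}\label{index}
Every subgroup $K$ of index less than $p^{\delta/2}$ in $G$ has class $n$.
\end{lemma}
\begin{proof}
The subgroup $1+\A_{i-1,i}$ is isomorphic to $V_i$, and it meets $K$ in $1+W_i$ with $\dim W_i>\delta/2$. So we can choose $v_i\in W_i$ such that $v_i$ is not orthogonal to $v_{i^*}$ for any $i$. Then $[1+v_1,\dots,1+v_n]=1+v_1\cdots v_n\ne1$.
\end{proof}

It remains to choose the pairs so that the hypotheses hold with constants independent of $\delta$.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(a)}]
Take $n=2k$ and the pairs $\{2i-1,2i\}$. Then $\A_{ab}=\mathbb F_p$ whenever $a$ and $b$ are even. Let $u_1,\dots,u_{k+1}\in\A$. A product of $s\ge k+1$ of their homogeneous components can be nonzero only if the factors lie in $\A_{a_0a_1},\dots,\A_{a_{s-1}a_s}$ with $a_0<\dots<a_s$. There are only $k$ odd indices, so two of the $a_i$ are even. Hence some consecutive factors have their product in a space $\A_{ab}$ with $a,b$ even.

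Such scalar subproducts form a $k$-bounded family of homogeneous polynomials, of degrees between $1$ and $2k$, in the coordinates of the $u_i$. If they all vanish, then $[1+u_1,\dots,1+u_{k+1}]=1$. By Warning's theorem \cite{warning}, if polynomials over $\mathbb F_p$ have a common zero and their degrees have sum $f$, then their common zeros have density at least $p^{-f}$. Thus $d_k(G)$ is bounded below in terms of $p$ and $k$. Now let $\delta$ tend to infinity and use Lemma \ref{index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(b)}]
Choose $t\in\{\lfloor\sqrt k\rfloor-2,\lfloor\sqrt k\rfloor-1\}$ so that $n=k+t$ is even. Write $y_h=h$ and $z_h=n+1-h$. For $1\le h\le t$ put $\rho_h=\lfloor(t-h)/2\rfloor$.

To each of the points $y_h$ and $z_h$ with $h\le t$, assign a segment of $2\rho_h+1$ consecutive points in $(t,n-t]$, these $2t$ segments being disjoint. There is enough room, since
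\[
2t+2\sum_{h=1}^t(2\rho_h+1)=4t+4\lfloor(t-1)^2/4\rfloor\le(t+1)^2\le n.
\]
Pair each of these $y_h$ and $z_h$ with the midpoint of its segment. Pair the other points of each segment symmetrically about its midpoint. The remaining points are even in number, and we pair them arbitrarily.

Let $0\le a_0<\dots<a_{k+1}\le n$, and put $I_j=(a_{j-1},a_j]$. Form a graph on $\{1,\dots,n\}$ by joining each point to its partner, and by joining consecutive points that lie in the same interval $I_j$. Call edges of the second kind \emph{inner}. We claim that the connected component containing $I_{k+1}$ lies in $(a_0,a_{k+1}]$.

Put $\ell=a_0$ and $\ell'=n-a_{k+1}$, and write $I_{k+1}=\{z_{\ell'+1},\dots,z_i\}$. There are $t-1-\ell-\ell'$ inner edges. Exactly $t-\ell-i$ of them lie outside $I_{k+1}$, so in particular $\ell+i\le t$.

If the claim fails, take a shortest path from $I_{k+1}$ to a point outside $(a_0,a_{k+1}]$. It starts at some $z_h$ with $\ell'<h\le i$. It ends at $z_{h'}$ with $h'\le\ell'$ or at $y_{h'}$ with $h'\le\ell$. In both cases $(h+h')/2<\ell+i$. The first and last edges of the path join its endpoints to the midpoints of their segments. Within a segment, only inner edges change the distance to the midpoint. So the path uses at least $\rho_h+1$ inner edges to leave the first segment, and at least $\rho_{h'}+1$ to reach the midpoint of the last. At most one edge is counted twice. The number of inner edges outside $I_{k+1}$ is therefore at least
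\[
\rho_h+\rho_{h'}+1\ge t-(h+h')/2>t-\ell-i.
\]
This contradiction proves the claim.

Fix $u_j\in\A_{a_{j-1}a_j}$ for $j\le k$, and let $v$ vary in $\A_{a_ka_{k+1}}$. By the claim, $I_{k+1}$ lies in a union of some of the intervals $I_j$ that is closed under $i\mapsto i^*$. In the product $u_1\cdots u_kv$, the factors belonging to these intervals contract to a scalar, and the other factors do not involve $v$. Hence these products span a space of dimension at most $1$.

Splitting into homogeneous components, we find that $u_1\cdots u_k\A$ has $k$-bounded dimension for all $u_1,\dots,u_k\in\A$. By the symmetric argument, so has $\A u_1\cdots u_k$. If $1+u$ is a $\gamma_k$-value, then $u$ is a sum of $k$-boundedly many products of $k$ elements of $\A$. So the linear map $v\mapsto uv-vu$ on $\A$ has $k$-bounded rank, and $C_G(1+u)$ has $(p,k)$-bounded index. Let $\delta$ tend to infinity. Lemma \ref{index} completes the proof, since $n\ge k+\lfloor\sqrt k\rfloor-2$.
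\end{proof}

\begin{thebibliography}{99}
\bibitem{as} C.~Acciarri, P.~Shumyatsky, \textit{Profinite groups with restricted centralizers of $\pi$-elements}, Math. Z. \textbf{301} (2022), 1039--1045.
\bibitem{as2} C.~Acciarri, P.~Shumyatsky, \textit{Profinite groups with restricted centralizers of powers}, arXiv:2602.18839.
\bibitem{CK} C.~C.~Chang, H.~J.~Keisler, \textit{Model theory}, third edition, North-Holland, Amsterdam, 1990.
\bibitem{DMSrestricted} E.~Detomi, M.~Morigi, P.~Shumyatsky, \textit{Profinite groups with restricted centralizers of commutators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2301--2321.
\bibitem{dms2} E.~Detomi, M.~Morigi, P.~Shumyatsky, \textit{Centralizers of commutators in finite groups}, J. Algebra \textbf{612} (2022), 475--486.
\bibitem{DMS} E.~Detomi, M.~Morigi, P.~Shumyatsky, \textit{Commutators, centralizers, and strong conciseness in profinite groups}, arXiv:2212.09665.
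\bibitem{E} S.~Eberhard, \textit{Biased multilinear maps of abelian groups}, arXiv:2108.01580.
\bibitem{ES} S.~Eberhard, P.~Shumyatsky, \textit{Probabilistically nilpotent groups of class two}, arXiv:2108.02021.
\bibitem{hartley} B.~Hartley, \textit{A general Brauer--Fowler theorem and centralizers in locally finite groups}, Pacific J. Math. \textbf{152} (1992), 101--117.
\bibitem{HP} N.~Hempel, D.~Palac\'in, \textit{A note on FC-nilpotency}, arXiv:1611.05776.
\bibitem{MTVV} A.~Martino, M.~C.~H.~Tointon, M.~Valiunas, E.~Ventura, \textit{Probabilistic nilpotence in infinite groups}, arXiv:1805.11520.
\bibitem{pn} P.~M.~Neumann, \textit{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.
\bibitem{rob} D.~J.~S.~Robinson, \textit{A course in the theory of groups}, second edition, Springer-Verlag, New York, 1996.
\bibitem{shalev} A.~Shalev, \textit{Profinite groups with restricted centralizers}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1279--1284.
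\bibitem{shalev2} A.~Shalev, \textit{Probabilistically nilpotent groups}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1529--1536.
\bibitem{S-BFC} P.~Shumyatsky, \textit{Finite-by-nilpotent groups and a variation of the BFC-theorem}, Mediterr. J. Math. \textbf{19} (2022), Paper No. 202; arXiv:2110.11379.
\bibitem{warning} E.~Warning, \textit{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 76--83.
\end{thebibliography}

\end{document}
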